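\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\rp}{\mathbb{R}P^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}[1]{\mathbb{S}^{#1}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{statement}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Rotations and the finite cyclic subgroups of the braid groups of the
real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short geometric proof of the theorem of Gon\c{c}alves and Guaschi
that classifies the finite cyclic subgroups of the braid group $B_n(\rp)$ up to
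conjugacy. Each of Murasugi's torsion elements is a rigid rotation of a
symmetric configuration. If its order is a multiple of $4$, its conjugacy class
determines the configuration and, up to sign, the angle modulo $4\pi$. For the
other orders, the theorem reduces to the connectedness of a configuration
space. The latter argument applies to all $n\geq 3$, and replaces calculations
that were given for $n=3,4,5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The braid groups of the real projective plane have torsion, and this paper
concerns the conjugacy problem for their torsion elements. Let $D_n$ be the
space of $n$-point subsets of $\rp$, so that $B_n(\rp)=\pi_1(D_n)$. We assume
throughout that $n\geq 3$, and we use the standard generators, whose geometric
description is recalled in Section~\ref{sec:prelim}.

\begin{prop}[Van Buskirk~\cite{vB}]\label{prop:present}
The group $B_n(\rp)$ has generators $\sigma_1,\ldots,\sigma_{n-1}$,
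$\rho_1,\ldots,\rho_n$. Its defining relations are Artin's relations between
the $\sigma_i$, together with:
\begin{gather*}
\sigma_i\rho_k=\rho_k\sigma_i \quad (k\neq i,i+1),\qquad
\rho_{i+1}=\sigma_i^{-1}\rho_i\sigma_i^{-1},\qquad
\rho_{i+1}^{-1}\rho_i^{-1}\rho_{i+1}\rho_i=\sigma_i^2,\\
\rho_1^2=\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}\cdots\sigma_1.
\end{gather*}
\end{prop}

For $j\in\{0,1\}$ and $0\leq r\leq n-j$, set $p=n-j-r$, $l=\gcd(p,2r)$ and:
\begin{equation}\label{eq:delta}
\delta_{r,j}=\xi^{2r/l}\omega^{p/l},\quad\text{where}\quad
\xi=\rho_r\sigma_{r-1}\cdots\sigma_1 \quad\text{and}\quad
\omega=\sigma_{r+1}\cdots\sigma_{n-1}\sigma_{r+1}^{j}.
\end{equation}
A factor whose exponent is zero is omitted. Following~\cite{GG5}, we call the
powers of the $\delta_{r,j}$ \emph{Murasugi elements}.

\begin{thm}[{Murasugi~\cite{M}; \cite[Proposition~8 and Corollary~12]{GG3}}]
\label{th:murasugi}
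The order of $\delta_{r,j}$ is $2l$, and each torsion element of $B_n(\rp)$ is
conjugate to a Murasugi element.
\end{thm}

Theorem~\ref{th:murasugi} does not say which Murasugi elements are conjugate to
one another. Gon\c{c}alves and Guaschi recently took up this question
in~\cite[Theorem~8]{GG5}. Our purpose is to give a simple proof of their
theorem, in the following form.

\begin{thm}\label{th:main}
Let $n\geq 3$, and let $d$ divide $4n$ or $4(n-1)$.
\begin{enumerate}[(a)]
\item If $4\mid d$, two Murasugi elements $x$ and $y$ of order $d$ are
conjugate in $B_n(\rp)$ precisely when $y=x^{\pm 1}$.
\item If $4\nmid d$, any two cyclic subgroups of $B_n(\rp)$ of order $d$ are
conjugate.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:count}
Let $n\geq 3$, and let $d\geq 3$ divide $4(n-j)$, where $j\in\{0,1\}$. The
cyclic subgroups of $B_n(\rp)$ of order $d$ fall into $c$ conjugacy classes,
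where:
\[
c=\begin{cases}
1 & \text{if $4\nmid d$}\\
n+1 & \text{if $d=4$}\\
\lfloor 2(n-j)/d\rfloor+1 & \text{if $4\mid d$ and $d\geq 8$.}
\end{cases}
\]
The elements of order $d$ fall into $c\,\varphi(d)/2$ conjugacy classes, where
$\varphi$ is Euler's function.
\end{cor}

The values of $c$ for $4\mid d$ are those of~\cite[Corollary~9]{GG5}. The proof
of Theorem~\ref{th:main}(a) in that paper combines calculations in the
generators with an embedding of $B_n(\rp)$ in $B_{2n}(\St{2})$, the
classification of the torsion elements of the latter group, and a result about
their conjugate powers~\cite[Proposition~9]{GG4}, which rests in turn on a
theorem of Hodgkin on mapping class groups. Part~(b) is stated and proved there
for $n=3,4,5$, by finding conjugating elements. For general $n$, the authors
report that they have a very long proof, which is not included, and that one
may appeal instead to the classification by Bujalance, Cirre and Gamboa of the
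finite subgroups of the mapping class group of the punctured projective
plane~\cite{BCG}.

Like~\cite{GG5}, we start from Theorem~\ref{th:murasugi}. Beyond that, we need
only elementary topology and the Fadell--Neuwirth sequence. We use neither
sphere braid groups nor mapping class groups, and no braid words need to be
rewritten. In Section~\ref{sec:prelim}, we observe that $\delta_{r,j}$ is a
rotation through $2\pi/l$. Part~(b) follows from this alone, in one paragraph.
In Section~\ref{sec:conj}, we show that the angle is a conjugacy invariant, and
we prove Theorem~\ref{th:main} and Corollary~\ref{cor:count}. We do not revisit
the results of~\cite{GG5} on non-cyclic subgroups.

Several of the ingredients have been used before. It is classical to view
periodic braids as rotations, see~\cite{GM} for the disc and~\cite{GG2} for the
sphere, and the action of $\St{3}$ on $D_n$ appears in~\cite{MX}. The map in
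the proof of Lemma~\ref{lem:angle} generalises the homotopy equivalence
of~\cite[Proposition~6]{GG1} between the space of ordered pairs of distinct
points of $\rp$ and $\St{3}/\mathcal{Q}_8$. The link between fixed points and
braids with an extra string, used in Lemma~\ref{lem:centre}, is familiar from
Nielsen theory, see~\cite{WZ} for example. The idea of recovering $(r,j)$ from
the permutation and the Abelianisation is taken from~\cite{GG5}.

\subsection*{AI declaration}

This paper was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

Paths are multiplied from left to right. We write $\sim$ for free homotopy of
loops, which for elements of a fundamental group is the same as conjugacy.

To draw the generators of Proposition~\ref{prop:present}, take the basepoints
$x_k=(k,0)$, $1\leq k\leq n$, in an affine chart $\R^2\subset\rp$. Then
$\sigma_i$ exchanges $x_i$ and $x_{i+1}$ by a clockwise half-turn. The braid
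$\rho_k$ sends $x_k$ up its vertical line, through the point at infinity common
to all vertical lines, and back to $x_k$ from below.

To describe rotations, we view $\rp=\St{2}/\{\pm1\}$ as a hemisphere seen from
above, that is, as the closed unit disc of $\mathbb{C}$ with opposite boundary
points identified. Let $o$ be the centre, and let $L$ be the projective line
given by the boundary. Each point $z\neq o$ has an argument
$\arg z\in\R/\pi\Z$. The group $\SO$ acts on $\rp$. It contains the rotations
$R_\theta\colon z\mapsto e^{i\theta}z$, and the map
$J\colon z\mapsto\overline{z}$, which comes from a half-turn of $\St{2}$ about
a horizontal axis. We shall use two simple facts.
\begin{enumerate}[(i)]
\item The fixed set of $R_\pi$ is $L\cup\{o\}$. If the order of $R_\theta$ is
at least $3$, its only fixed point is $o$.
\item Since $\SO$ is connected, its action preserves the free homotopy class of
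each loop in $D_n$.
\end{enumerate}

If $X\in D_n$ and $R_\theta X=X$, let $[X,\theta]$ denote the loop
$t\mapsto R_{t\theta}X$, $0\leq t\leq 1$. Its $k$th power is homotopic to
$[X,k\theta]$. Let $X_{r,j}\in D_n$ consist of the $r$ points $e^{\pi ik/r}$ of
$L$, the $p$ points $\frac12 e^{2\pi ik/p}$, and, if $j=1$, the point $o$. This
configuration is invariant under $R_{2\pi/l}$ and under $J$.

\begin{lem}\label{lem:rotation}
For all $k\in\Z$, we have $\delta_{r,j}^{k}\sim[X_{r,j},2\pi k/l]$.
\end{lem}

\begin{proof}
It is enough to treat $k=1$. Let $C$ be the vertical projective line through
$(r,0)$, oriented upwards, and let $H$ be the open half-plane to its right. The
braid $\omega$ moves only the last $n-r$ points, and it does so within $H$.

If $r\geq 1$, the braid $\xi$ sends $x_r$ up to infinity and brings it back,
through the lower half-plane, to $x_1$, while $x_1,\ldots,x_{r-1}$ each move
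one place to the right. So $\xi$ slides the first $r$ points one place along
the simple closed curve formed by the vertical ray below $x_1$, the segment
$[x_1,x_r]$ and the vertical ray above $x_r$. Swing the segment about $x_r$
through a quarter-turn until it hangs vertically, keeping a vertical ray below
its free end. This deforms the curve into $C$ without meeting $H$. Thus, for
all $r\geq 0$, $\delta_{r,j}$ is freely homotopic to a loop in which $r$ points
slide $2r/l$ places along $C$, while the others perform $\omega^{p/l}$ in $H$.

By~(ii), we may apply an element of $\SO$ that takes $C$ to $L$, the latter
being oriented by increasing argument. As $C$ runs clockwise around $H$, the
clockwise sense in $H$ becomes the sense of increasing argument in the open
disc $\rp\setminus L$. We now deform the motions in $L$ and in this disc
independently. In $L$, sliding $r$ equally spaced points by one place is the
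rotation through $\pi/r$. In the disc, $\omega$ is one of the two standard
periodic braids (see~\cite{GM}): it is freely homotopic to the rotation through
$2\pi/p$ of $p$ equally spaced points of a circle, with $j$ points at the
centre. The exponents in~\eqref{eq:delta} therefore make both parts of the
configuration turn through $2\pi/l$.
\end{proof}

\section{Conjugacy classes of finite cyclic subgroups of $B_n(\rp)$}
\label{sec:conj}

The proof of Theorem~\ref{th:main}(a) requires two lemmas. The first recovers
the angle of a rotation when its centre is marked, and the second shows that we
are free to mark the centre. For $N\geq 1$, let:
\[
E_N=\{(q,Y)\in\rp\times D_N \mid q\notin Y\}.
\]
If $o\notin Y$ and $R_\theta Y=Y$, let $[o,Y,\theta]$ denote the loop
$t\mapsto(o,R_{t\theta}Y)$ in $E_N$.

\begin{lem}\label{lem:angle}
If $[o,Y,\theta]\sim[o,Y,\theta']$ in $E_N$ then
$\theta'\equiv\pm\theta\pmod{4\pi}$.
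\end{lem}

\begin{proof}
The group $\St{3}$ of unit quaternions acts on $\rp$ through $\SO$. Choose
coordinates so that $e^{\qi\psi}$ acts as $R_{2\psi}$ and $\qj$ acts as $J$.
The stabiliser of $o$ consists of the elements $e^{\qi\psi}$ and
$e^{\qi\psi}\qj$. Given $(q,Z)\in E_N$, for each $g\in\St{3}$ such that
$g(o)=q$, set:
\[
s(g)=\sum_{z\in Z}\arg\bigl(g^{-1}(z)\bigr)\in\R/\pi\Z.
\]
Then $s(ge^{\qi\psi})=s(g)-2N\psi$ and $s(g\qj)=-s(g)$. Hence the solutions of
$s(g)=0$ form a single left coset $f(q,Z)$ of the dicyclic group
$\Gamma=\langle e^{\qi\pi/2N},\qj\rangle$. This defines a continuous
$\St{3}$-equivariant map $f\colon E_N\to\St{3}/\Gamma$.

We have $f(o,Y)=e^{\qi\psi}\Gamma$ for some $\psi$, so $f$ sends $[o,Y,\theta]$
to the loop $t\mapsto e^{\qi(\psi+t\theta/2)}\Gamma$. The free homotopy class
of this loop is the conjugacy class of $e^{\qi\theta/2}$ in
$\pi_1(\St{3}/\Gamma)\cong\Gamma$, namely $\{e^{\pm\qi\theta/2}\}$. The same
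applies to $\theta'$, whence $e^{\qi\theta'/2}=e^{\pm\qi\theta/2}$.
\end{proof}

\begin{lem}\label{lem:centre}
Let $X\in D_n$ be invariant under rotations $R_\theta$ and $R_{\theta'}$, each
of finite order at least $3$, and let $Y=X\setminus\{o\}$. If
$[X,\theta]\sim[X,\theta']$ then $[o,Y,\theta]\sim[o,Y,\theta']$.
\end{lem}

\begin{proof}
Suppose first that $o\in X$. The covering $E_{n-1}\to D_n$,
$(q,Z)\mapsto\{q\}\cup Z$, identifies $\pi_1(E_{n-1},(o,Y))$ with the subgroup
of braids in $\pi_1(D_n,X)$ whose permutation fixes $o$. By~(i), $o$ is the
only fixed point of the permutation of each of $[X,\theta]$ and $[X,\theta']$.
So any braid that conjugates one to the other lies in this subgroup, and we are
done.

Now suppose that $o\notin X$, and let $F=\pi_1(\rp\setminus X,o)$. Since
$\pi_2(D_n)=0$~\cite{vB}, the Fadell--Neuwirth fibration
$E_n\to D_n$~\cite{FN} gives an exact sequence:
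\[
1\longrightarrow F\longrightarrow\pi_1(E_n,(o,X))\longrightarrow
\pi_1(D_n,X)\longrightarrow 1.
\]
Let $\alpha=[o,X,\theta]$, $\beta=[o,X,\theta']$ and $R=R_\theta$. By
hypothesis, $\beta$ is conjugate to $\alpha u$ for some $u\in F$, and we must
show that $\alpha u$ is conjugate to $\alpha$. For $\gamma\in F$, the homotopy
$(s,t)\mapsto(R_{t\theta}\gamma(s),R_{t\theta}X)$ shows that:
\begin{equation}\label{eq:action}
\gamma\alpha=\alpha R(\gamma).
\end{equation}
Choose $m\geq 1$ such that $m\theta,m\theta'\in 4\pi\Z$. As $\pi_1(\SO)$ has
order $2$, we have $\alpha^m=\beta^m=1$. Thus $(\alpha u)^m=1$, which
by~\eqref{eq:action} reads $R^{m-1}(u)\cdots R(u)\,u=1$.

View the universal covering of $\rp\setminus X$ as the set of homotopy classes
of paths $\gamma$ starting at $o$. The last equation says that the lift
$\Phi(\gamma)=u^{-1}R(\gamma)$ of $R$ satisfies $\Phi^m=\operatorname{Id}$. Now
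$\rp\setminus X$ deformation retracts onto an $R$-invariant graph, namely the
image of the edges of the Voronoi tessellation of $\St{2}$ defined by the $2n$
points above $X$. The preimage of this graph in the universal covering is a
tree, on which $\Phi$ acts as an automorphism of finite order. So $\Phi$ has a
fixed point $\gamma$, for instance the centre of the subtree spanned by the
orbit of a vertex. The endpoint of $\gamma$ is fixed by $R$, so is $o$ by~(i).
Hence $\gamma\in F$ and $u=R(\gamma)\gamma^{-1}$, and~\eqref{eq:action} gives
$\alpha u=\gamma\alpha\gamma^{-1}$.
\end{proof}

\begin{prop}\label{prop:powers}
Two powers $x$ and $y$ of the same element $\delta_{r,j}$ are conjugate if and
only if $y=x^{\pm1}$.
\end{prop}

\begin{proof}
Write $x=\delta_{r,j}^{k}$, $y=\delta_{r,j}^{k'}$, $\theta=2\pi k/l$,
$\theta'=2\pi k'/l$ and $X=X_{r,j}$. By Lemma~\ref{lem:rotation},
$x\sim[X,\theta]$ and $y\sim[X,\theta']$. The map $J$ takes $[X,\theta]$ to
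$[X,-\theta]$, so $x\sim x^{-1}$ by~(ii).

Conversely, let $x$ and $y$ be conjugate, of order $d$ say. If $d\in\{1,2,4\}$
then $x^{\pm1}$ are the only elements of order $d$ in the cyclic group
$\langle\delta_{r,j}\rangle$. Otherwise, $\theta$ and $\theta'$ have order $d$
in $\R/4\pi\Z$, so $R_\theta$ and $R_{\theta'}$ have order
$d/\gcd(d,2)\geq 3$. Lemmas~\ref{lem:centre} and~\ref{lem:angle} then yield
$k'\equiv\pm k\pmod{2l}$, that is, $y=x^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]\mbox{}
\begin{enumerate}[(a)]
\item Let $x$ be a power of $\delta_{r,j}$ of order $d$, where $4\mid d$. In
view of Proposition~\ref{prop:powers}, we need only show that the conjugacy
class of $x$ determines $(r,j)$. The element $x^{d/4}$ has order $4$, so
$x^{d/4}=\delta_{r,j}^{\pm l/2}\sim[X_{r,j},\pm\pi]$. By~(i), its permutation
has exactly $r+j$ fixed points. By~\eqref{eq:delta}, its exponent sum in the
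$\rho_k$ is $\pm r$, and the parity of this sum is a conjugacy invariant by
Proposition~\ref{prop:present}. Since $j\in\{0,1\}$, the number $r+j$ and the
parity of $r$ determine $j$ and $r$.

\item Suppose that $4\nmid d$, so that the order $m$ of $R=R_{4\pi/d}$ is odd.
By Theorem~\ref{th:murasugi} and Lemma~\ref{lem:rotation}, every cyclic
subgroup of order $d$ has a generator that is conjugate to some
$\delta_{r,j}^{2l/d}$, and is thus freely homotopic to $[X,4\pi/d]$ for some
$R$-invariant $X\in D_n$. A path $(X_s)$ of $R$-invariant configurations gives
a free homotopy $[X_s,4\pi/d]$. So it is enough to show that the space of
$R$-invariant configurations is path connected.

If $m=1$, this space is $D_n$. If $m\geq 3$, every non-trivial power of $R$ has
order at least $3$, so $\langle R\rangle$ acts freely on $\rp\setminus\{o\}$
by~(i). An invariant configuration then consists of $\lfloor n/m\rfloor$ free
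orbits, together with $o$ precisely when $m\nmid n$. The space in question is
therefore that of the $\lfloor n/m\rfloor$-point subsets of the connected
surface $(\rp\setminus\{o\})/\langle R\rangle$, which is path
connected.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
If $4\nmid d$ then $d$ divides $2(n-j)$, which is the order of $\delta_{0,j}$,
and so $c=1$ by Theorem~\ref{th:main}(b). Now let $d=4e$. By
Theorem~\ref{th:murasugi} and the proof of Theorem~\ref{th:main}(a), $c$ is the
number of pairs $(r,j')$ for which $d$ divides the order of $\delta_{r,j'}$,
that is, for which $e\mid r$ and $2e\mid n-j'-r$. If $e=1$, each
$r\in\{0,\ldots,n\}$ occurs with exactly one $j'$, so $c=n+1$. If $e\geq 2$,
the conditions imply that $e\mid n-j'$, which forces $j'=j$. Then $n-j-r$ may
be any multiple of $2e$ between $0$ and $n-j$, so
$c=\lfloor(n-j)/2e\rfloor+1$.

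Finally, by Theorem~\ref{th:murasugi} and Proposition~\ref{prop:powers}, two
generators of a cyclic subgroup of order $d\geq 3$ are conjugate exactly when
they are equal or mutually inverse. Each conjugacy class of such subgroups thus
accounts for $\varphi(d)/2$ conjugacy classes of elements.
\end{proof}

\begin{thebibliography}{BCG}

\bibitem[BCG]{BCG} E.~Bujalance, F.~J.~Cirre and J.~M.~Gamboa, Automorphism
groups of the real projective plane with holes and their conjugacy classes
within its mapping class group, \emph{Math.\ Ann.} \textbf{332} (2005),
253--275.

\bibitem[FN]{FN} E.~Fadell and L.~Neuwirth, Configuration spaces,
\emph{Math.\ Scand.} \textbf{10} (1962), 111--118.

\bibitem[GG1]{GG1} D.~L.~Gon\c{c}alves and J.~Guaschi, The braid groups of the
projective plane, \emph{Algebr.\ Geom.\ Topol.} \textbf{4} (2004), 757--780.

\bibitem[GG2]{GG2} D.~L.~Gon\c{c}alves and J.~Guaschi, The classification and
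the conjugacy classes of the finite subgroups of the sphere braid groups,
\emph{Algebr.\ Geom.\ Topol.} \textbf{8} (2008), 757--785.

\bibitem[GG3]{GG3} D.~L.~Gon\c{c}alves and J.~Guaschi, Classification of the
virtually cyclic subgroups of the pure braid groups of the projective plane,
\emph{J.~Group Theory} \textbf{13} (2010), 277--294.

\bibitem[GG4]{GG4} D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{The classification
of the virtually cyclic subgroups of the sphere braid groups}, SpringerBriefs
in Mathematics, Springer, 2013.

\bibitem[GG5]{GG5} D.~L.~Gon\c{c}alves and J.~Guaschi, The structure of the
finite subgroups of the braid groups of the real projective plane, preprint,
November 2026, arXiv:2611.17075.

\bibitem[GM]{GM} J.~Gonz\'alez-Meneses, Basic results on braid groups,
\emph{Ann.\ Math.\ Blaise Pascal} \textbf{18} (2011), 15--59.

\bibitem[MX]{MX} M.~A.~Maldonado and M.~A.~Xicot\'encatl, On the cohomology of
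the mapping class group of the punctured projective plane, arXiv:1705.07937.

\bibitem[M]{M} K.~Murasugi, Seifert fibre spaces and braid groups,
\emph{Proc.\ London Math.\ Soc.} (3) \textbf{44} (1982), 71--84.

\bibitem[vB]{vB} J.~Van Buskirk, Braid groups of compact $2$-manifolds with
elements of finite order, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{122}
(1966), 81--97.

\bibitem[WZ]{WZ} J.~Wang and X.~Zhao, A forcing relation of braids from Nielsen
fixed point theory, arXiv:1801.04500.

\end{thebibliography}

\end{document}
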